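\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Pf}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\Mor}{\mathsf{K}}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SB}{SB}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Spin}{Spin}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Trace forms and new invariants of central simple algebras}
\author{Claude}
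\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $4\le m<n$ be powers of $2$, and work over an algebraically closed field of characteristic zero. We show that the largest power of the fundamental ideal containing the trace forms of all central simple algebras of degree $n$ and exponent dividing $m$ has index between $\lceil\log_m n\rceil+1$ and $\lfloor\log_m n\rfloor+3$. This is asymptotically half of what tensor products of cyclic algebras predict, and it yields cohomological invariants of algebras of arbitrarily large degree that vanish on all such products. In particular, for every $d\ge5$ there is a simple group $SL_n/\mu_4$ with a nonzero invariant of degree $d$ that vanishes on every finite abelian subgroup.
\end{abstract}

\maketitle

\section{Introduction}

Every central simple algebra $A$ carries a canonical quadratic form, its trace form $T_A(x)=\Trd_A(x^2)$. In this paper we locate $T_A$ in the filtration of the Witt ring by the powers $I^d$ of the fundamental ideal, in terms of the degree and exponent of $A$. We use the answer to construct cohomological invariants of central simple algebras of arbitrarily large degree that cannot be seen on tensor products of cyclic algebras.

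The setting is Serre's theory of invariants \cite{GMS}. Fix an algebraically closed field $k_0$ of characteristic zero and a linear algebraic group $G$ over $k_0$. A \emph{Witt invariant}, respectively a \emph{cohomological invariant of degree $d$}, is a natural transformation
\[
H^1(-,G)\to W(-),\qquad\text{respectively}\qquad H^1(-,G)\to H^d(-,\ZZ/2\ZZ),
\]
of functors on field extensions of $k_0$. Many classifications of invariants rest on a splitting principle, which says that an invariant of $G$ is zero if it vanishes on the finite abelian subgroups of $G$. This holds for orthogonal groups and Weyl groups \cite{GMS,GH}, although it fails for general finite groups \cite{Sal84,Bog}. It underlies Hirsch's computation of the cohomological invariants of Weyl groups \cite{Hir}. Blanks \cite{Bla} lifted those to generators of the Witt invariants, and showed for the classical types and $G_2$ that all Witt invariants come from trace forms of \'etale algebras. She presents Witt invariants as possibly richer than cohomological ones. Here we pass in the opposite direction, from a trace form to cohomology, and find invariants that abelian subgroups miss.

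\medskip

Algebras of degree $n$ and exponent dividing $m$ are the torsors under $GL_n/\mu_m$. Finding their invariants is a long-standing problem; see the survey \cite{ABGV}. The known constructions are the Brauer class and its divided powers \cite{Kah00,Via}, the invariants that Rost, Serre and Tignol obtained from the trace form when $n=4$ \cite{RST}, and the degree $3$ invariants of the simple group $SL_n/\mu_m$ \cite{Mer,BR}. Baek and Merkurjev \cite{BM} treated $GL_8/\mu_2$. For general $n$ the discriminant and Clifford invariant of $T_A$ were computed in \cite{LewMor,Tig}, and they give nothing beyond the Brauer class.

Let $4\le m<n$ be powers of $2$, and let $\nu(n,m)$ be the largest $d$ such that $T_A\in I^d$ for all such algebras $A$. We prove in Theorem \ref{thm:level} that
\[
\lceil\log_m n\rceil+1\ \le\ \nu(n,m)\ \le\ \lfloor\log_m n\rfloor+3 .
\]
The trace form of a tensor product of cyclic algebras lies much deeper, in $I^{2\lceil\log_m n\rceil}$. Our main results come from this discrepancy. Suppose that $d\ge5$ and $m^{d-3}<n<m^{d-2}$. Theorem \ref{thm:GL} gives a nonzero invariant of $GL_n/\mu_m$, of degree $d-1$ or $d$, that vanishes on all tensor products of cyclic algebras and on all finite abelian subgroups. Theorem \ref{thm:SL} gives an invariant of $SL_n/\mu_m$ with the same properties and of degree exactly $d$. So the splitting principle fails for simple groups in every degree $d\ge5$. It also fails, in unbounded degree, for the reflection groups $G(m,1,n)$ modulo their centers (Corollary \ref{cor:finite}). We do not determine all invariants of these groups, and we obtain nothing new for $PGL_n$; see Remark \ref{rem:open}.

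The two bounds are proved by different methods. The lower bound uses Morava $K$-theory, whose role in detecting cohomological invariants goes back to Voevodsky and was developed by Sechin and Semenov \cite{SS}. For the upper bound we take residues of a trace form in several variables, as Chernousov and Serre did for other orthogonal representations \cite{CS}. The last residue is an invariant of a group of monomial matrices, of the kind behind Saltman's nonrational multiplicative invariant fields \cite{Sal87}. We show that its Arason invariant is nonzero by comparing with Chern classes, an idea found in \cite{EKLV,Pey,Mer}.

\subsubsection*{Notation and conventions}
All fields contain $k_0$, and all algebraic groups are linear and defined over $k_0$. We write $H^d(k)$ for $H^d(k,\ZZ/2\ZZ)$. Since $-1$ is a square, $(a)\cdot(a)=0$ for every $a\in k^\times$. Algebras are central simple. The generalized Severi--Brauer variety $\SB_r(A)$ is the twisted form of the Grassmannian $\Gr(r,\deg A)$ defined by $A$; it has a rational point if and only if the index of $A$ divides $r$. The twist of a $G$-variety $Y$ by a $G$-torsor $P$ is denoted $Y_P$.

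\section{Background}

Section \ref{sub:inv} explains how a Witt invariant produces a cohomological invariant. In Section \ref{sub:trace} we compute the trace forms of the algebras that come from abelian subgroups.

\subsection{Invariants}\label{sub:inv}

For a functor $F$ from fields to abelian groups, let $\Inv(G,F)$ be the group of natural transformations $H^1(-,G)\to F$. An invariant \emph{vanishes on} a subgroup $G'\subseteq G$ if it is zero on every torsor induced from $G'$. An orthogonal representation $M$ of $G$ defines the Witt invariant $w_M:P\mapsto M_P$.

By the Milnor conjectures \cite{Voe,OVV}, there are natural isomorphisms $e_d:I^d(k)/I^{d+1}(k)\to H^d(k)$ sending the Pfister form $\Pf{a_1,\dots,a_d}$ to the symbol $(a_1)\cdots(a_d)$. A Pfister form is hyperbolic exactly when its symbol is zero.

\begin{definition}
The \emph{level} of $w\in\Inv(G,W)$ is the supremum of the integers $d$ such that $w\in\Inv(G,I^d)$. If the level is an integer $\nu$, the \emph{leading term} of $w$ is $e_\nu\circ w\in\Inv(G,H^\nu)$.
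\end{definition}

The leading term is nonzero by definition. To use it one has to know its degree, and that is the main work of the paper.

\subsection{Trace forms}\label{sub:trace}

Let $2\le m\le n$ be powers of $2$, let $V=k_0^n$, and let $G=GL(V)/\mu_m$. The exact sequence $1\to\Gm\to G\to PGL(V)\to1$ identifies $H^1(k,G)$ with the set of isomorphism classes of $k$-algebras of degree $n$ and exponent dividing $m$ \cite{BM}. The map $T:A\mapsto T_A$ is the Witt invariant attached to the representation $\End(V)$ with the form $x\mapsto\operatorname{tr}(x^2)$. We write $\nu(n,m)$ for its level.

\begin{lemma}\label{lem:cyclic}
Let $A\in H^1(k,G)$.
\begin{enumerate}[(1)]
\item If $A$ is not a division algebra, then $T_A$ is hyperbolic.
\item If $A$ is a tensor product of cyclic algebras, then $T_A\in I^{2\lceil\log_m n\rceil}(k)$.
\item If $A$ is induced from a finite abelian subgroup of $G$, then $A$ is as in (1) or as in (2).
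\end{enumerate}
\end{lemma}

\begin{proof}
The trace form of a tensor product is the product of the trace forms. In (1) we have $A\cong M_2(k)\otimes B$, and the trace form $\langle1,1,1,-1\rangle$ of $M_2(k)$ is hyperbolic.

For (2), consider first a symbol algebra $(a,b)_r$ with $r$ even and standard generators $x,y$. The trace form pairs $x^iy^j$ only with $x^{-i}y^{-j}$, where exponents are read modulo $r$. The monomials paired with themselves are $1$, $x^{r/2}$, $y^{r/2}$ and $x^{r/2}y^{r/2}$, so the Witt class is $\Pf{a,b}$. Thus if $A=\bigotimes_{i=1}^s(a_i,b_i)_{r_i}$ with $r_1\ge\dots\ge r_s\ge2$, then
\[
T_A=\Pf{a_1,b_1,\dots,a_s,b_s}\quad\text{in }W(k).
\]
If $r_1\le m$, then $s\ge\log_m n$ and we are done. If $r_1>m$, then
\[
0=\frac{r_1}{2}[A]=\sum_{i\,:\,r_i=r_1}(a_i)\cdot(b_i)\quad\text{in }H^2(k).
\]
Multiplying by $\prod_{i>1}(a_i)\cdot(b_i)$ shows that the symbol of the Pfister form is zero, so $T_A$ is hyperbolic.

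For (3), let $B$ be the image of the subgroup in $PGL(V)$. If $B$ fixes a subspace of dimension $0<r<n$, then $\SB_r(A)$ has a point and $A$ is not a division algebra. Otherwise the commutator pairing $B\times B\to k_0^\times$ is nondegenerate, by Schur's lemma, and $B$ is an orthogonal sum of hyperbolic planes $(\ZZ/r_i\ZZ)^2$. Lift the generators of the $i$th plane to $x_i,y_i\in GL(V)$. These pairs generate commuting subalgebras isomorphic to $M_{r_i}(k_0)$, whose tensor product is $\End(V)$ by irreducibility. Since $x_i$ and $y_i$ are eigenvectors for $B$, every twist of the $i$th subalgebra is a symbol algebra.
\end{proof}

\section{Two tools for general $G$}

The results of this section apply to arbitrary groups. Proposition \ref{prop:I4} bounds the level of $w_M$ in terms of the weights of $M$. Lemma \ref{lem:raise} raises the degree of an invariant by one, at the cost of passing to the kernel of a character.

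\subsection{A necessary condition for level four}

Let $H$ be an algebraic group, not necessarily connected, and let $S\subseteq H$ be a torus with character group $S^*$. For a virtual representation $U$ of $H$, put
\[
q(U)=\sum_\lambda\lambda^2\in\Sym^2(S^*),
\]
where $\lambda$ runs over the weights of $S$ in $U$, counted with multiplicity.

\begin{proposition}\label{prop:I4}
Let $M$ be an orthogonal representation of $H$. If $w_M$ has level at least $4$, then $q(M)=2q(U)$ for some virtual representation $U$ of $H$.
\end{proposition}

Call an open subset of a representation of $H$ \emph{good} if it is the total space of an $H$-torsor over a variety and its complement has codimension at least $3$. The proof uses the following three facts.

\begin{enumerate}[(a)]
\item For a smooth integral variety $Y$ there is an exact sequence
\[
0\to\CH^2(Y)\to H^4_{\textup{\'et}}(Y,\ZZ(2))\to H^3(k_0(Y),\QQ/\ZZ(2)),
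\]
natural for dominant morphisms \cite[Theorem 1.1]{Kah96}.
\item Good open subsets $R$ exist, and $\CH^2(R/H)$ is generated by Chern classes of representations of $H$ and their products \cite[Remark 1.4 and Corollary 3.2]{Tot}. For the torus $S$ one has $\CH^2(R/S)=\Sym^2(S^*)$.
\item Let $R$ be good for $\Spin_{2l}$, with $l\ge4$. There is a class $\gamma\in H^4_{\textup{\'et}}(R/\Spin_{2l},\ZZ(2))$ whose image at the generic point is the invariant $e_3$ of the generic quadratic form, and whose restriction to a maximal torus is $\frac12\sum y_i^2$. Here $\pm y_1,\dots,\pm y_l$ are the weights of the vector representation. See \cite{EKLV} and \cite[\S3]{Mer}.
\end{enumerate}

\begin{proof}[Proof of Proposition \ref{prop:I4}]
Adding hyperbolic planes with trivial action, we may assume $\dim M\ge8$. Let $R$ be a good open subset of a representation $\bar R$ of $H$, and let $P$ be the generic fiber of $R\to R/H$. The form $M_P$ lies in $I^2$, so $\dim M$ is even and $H$ acts through $SO(M)$.

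We first lift $H$ to a spin group. Let $\tilde H$ be the pullback to $H$ of the special Clifford group $\Gamma^+(M)$. It is a central extension of $H$ by $\Gm$, and it acts on the simple module $Z$ of the Clifford algebra of $M$. Since $M_P\in I^3$, the Clifford algebra of $M_P$ is split, so $\mathbb{P}(Z)_P$ is a projective space. A hyperplane in it gives, by pullback and closure, an $H$-stable hypersurface in $\mathbb{P}(Z)\times\bar R$ of degree one in the first factor. The equation of this hypersurface is unique up to a scalar, so it is a semi-invariant of $\tilde H$. Its character restricts to an isomorphism on the central $\Gm$. Hence the extension splits, and $H$ lifts to $\Gamma^+(M)$.

The group $\Gamma^+(M)$ is a Levi subgroup of the spin group of $M\perp\mathbb{H}$, where $\mathbb{H}$ is a hyperbolic plane. We therefore have a homomorphism $H\to\Spin_{2l}$ whose vector representation is $M\oplus\chi\oplus\chi^{-1}$, for some character $\chi$ of $H$.

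Let $R'$ be good for $\Spin_{2l}$, and pull $\gamma$ back along the dominant map
\[
Y=(R\times R')/H\to R'/\Spin_{2l}.
\]
The result vanishes at the generic point of $Y$, because $e_3\circ w_M=0$. By (a) it lies in $\CH^2(Y)$. Its restriction to $S$ is $\frac14q(M)+\frac12\chi^2$, by (c). On the other hand, for any representation $U$, the class $c_2(U)$ restricts to $\frac12\big(q(\det U)-q(U)\big)$. A product of two first Chern classes is the second Chern class of a sum of two characters. So by (b), the restriction of every element of $\CH^2(Y)$ has the form $\frac12q(U')$ with $U'$ a virtual representation. This gives $q(M)=2q(U'-\chi)$.
\end{proof}

\subsection{Raising the degree of an invariant}

Let $\delta:G\to\Gm$ be a surjective character with kernel $G'$.

\begin{lemma}\label{lem:raise}
Let $f$ be a nonzero polynomial on a representation $R$ of $G$ such that $f(gv)=\delta(g)^sf(v)$ with $s$ odd. Let $a\in\Inv(G,H^d)$ be nonzero. Suppose that, for every $G$-torsor $P$, the class $a(P)$ vanishes over the function field of each irreducible component of $\{f=0\}_P$. Then there is a nonzero $a'\in\Inv(G',H^{d+1})$ that vanishes on a $G'$-torsor whenever $a$ vanishes on the induced $G$-torsor.
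\end{lemma}

\begin{proof}
A $G'$-torsor over $k$ is a pair $(P,\omega)$, where $P$ is a $G$-torsor and $\omega$ is a basis of the line $L_P$ associated with $\delta$. The twist of $f$ is a polynomial map $R_P\to L_P^{\otimes s}$. Dividing it by $\omega^s$ gives a polynomial $f_\omega$ on the affine space $R_P$.

The residue of $(f_\omega)\cdot a(P)\in H^{d+1}(k(R_P))$ along a prime divisor $D$ is $\operatorname{ord}_D(f_\omega)\,a(P)_{k(D)}$, which is zero by hypothesis. A class that is unramified on an affine space comes from a unique class over the base field \cite[Part 1, Theorem 10.1]{GMS}. Call this class $a'(P,\omega)\in H^{d+1}(k)$. By uniqueness $a'$ is an invariant, and it vanishes when $a(P)$ does. Since $s$ is odd,
\[
a'(P,t\omega)-a'(P,\omega)=(t)\cdot a(P).
\]
The right-hand side is nonzero if $a(P)\ne0$ and $t$ is an indeterminate. So $a'\neq0$.
\end{proof}

\section{The level of the trace form}

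In this section we prove the following theorem. The lower bound is established in Section \ref{sub:lower} and the upper bound in Section \ref{sub:upper}.

\begin{theorem}\label{thm:level}
Let $4\le m<n$ be powers of $2$. Then
\[
\lceil\log_m n\rceil+1\ \le\ \nu(n,m)\ \le\ \lfloor\log_m n\rfloor+3 .
\]
\end{theorem}

Unless $n$ is a power of $m$, this leaves just two possible values for $\nu(n,m)$.

\subsection{The lower bound via Morava $K$-theory}\label{sub:lower}

The trace form becomes hyperbolic whenever the index drops. So it is enough to show that the index can be lowered without killing cohomology classes of small degree.

\begin{proposition}\label{prop:inj}
Let $A$ be a $k$-algebra of degree $n$ whose exponent divides $m$, a power of $2$. Let $d\ge1$ and $0<r<n$, and suppose that $m^{d-1}$ divides $r$. Then $H^d(k)\to H^d(k(\SB_r(A)))$ is injective.
\end{proposition}

We recall what we need about Morava $K$-theory. For $h\ge1$, let $\Lambda=\mathbb{F}_2[v,v^{-1}]$ with $v$ of degree $2^h-1$. This ring carries the Honda formal group law, whose $2$-series is $[2](x)=vx^{2^h}$ \cite[Appendix A2]{Rav}. Put $\Mor_*(Y)=\Omega_*(Y)\otimes_{\mathbb{L}}\Lambda$, where $\Omega_*$ is algebraic cobordism, graded by dimension \cite{LM}. On smooth varieties $\Mor_*$ is an oriented cohomology theory that is compatible with extension of scalars. In particular, it has Chern classes, which extend to virtual bundles, and $c_1(L^{\otimes m})=[m](c_1(L))$ for a line bundle $L$.

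By the generalized degree formula \cite[Theorem 4.4.7]{LM}, the $\Lambda$-module $\Mor_*(Y)$ is generated by classes $[\tilde Z\to Y]$, one for each integral closed subvariety $Z\subseteq Y$, where $\tilde Z$ is a resolution of $Z$. Below, a bar denotes extension of scalars to an algebraic closure. On a split Grassmannian, or a split quadric of positive dimension, all rational points have the same class $[\mathrm{pt}]$, since $\Omega_0=\CH_0$.

\begin{lemma}\label{lem:point}
Let $A$ be as in Proposition \ref{prop:inj} and let $X=\SB_r(A)$. If $m^h$ divides $r$, then there exists $y\in\Mor_0(X)$ with $\bar y=[\mathrm{pt}]$.
\end{lemma}

\begin{proof}
Let $\mathcal{Q}$ be the tautological quotient bundle on $\Gr(r,n)$, of rank $n-r$. The Adams operation $\psi^m\mathcal{Q}$ is an integer combination of bundles $\Lambda^{i_1}\mathcal{Q}\otimes\dots\otimes\Lambda^{i_s}\mathcal{Q}$ with $i_1+\dots+i_s=m$. Each of these is equivariant for $GL_n/\mu_m$, and $X$ is the twist of $\Gr(r,n)$ by a torsor under that group. So $\psi^m\mathcal{Q}$ comes from a virtual bundle $\xi$ on $X$.

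The $m$-series is $[m](x)=v^ex^{m^h}$ for some integer $e$. If $x_1,\dots,x_{n-r}$ are the Chern roots of $\mathcal{Q}$, then on $\bar X$ we have
\[
c_{n-r}(\bar\xi)=\prod_i[m](x_i)=v^{e(n-r)}\,c_{n-r}(\mathcal{Q})^{m^h}.
\]
Now $c_{n-r}(\mathcal{Q})^r=[\mathrm{pt}]$, because $r$ independent vectors define a section of $\mathcal{Q}^{\oplus r}$ that vanishes only at their span, and does so transversally. So we can take $y$ to be $c_{n-r}(\xi)^{r/m^h}$ times a suitable power of $v$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:inj}]
The case $d=1$ holds because $X=\SB_r(A)$ is geometrically integral. Let $d\ge2$, put $h=d-1$, and suppose that $\alpha\ne0$ lies in the kernel. By \cite[Theorem 2.10]{OVV}, every nonzero class in $H^d(k)$ becomes a nonzero symbol over some field extension. So we may assume that $\alpha=(a_1)\cdots(a_d)$. Let $Y$ be the quadric of the Pfister neighbor $\Pf{a_1,\dots,a_{d-1}}\perp\langle -a_d\rangle$. It is anisotropic of dimension $2^h-1$, and it has a point over $k(X)$.

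Resolve the rational map $X\dashrightarrow Y$ by a birational morphism $\pi:\tilde X\to X$ and a morphism $\varphi:\tilde X\to Y$, with $\tilde X$ smooth and projective. Let $y$ be as in Lemma \ref{lem:point}. We may represent $\bar y$ by a point over which $\pi$ is an isomorphism. It follows that $\varphi_*\pi^*y\in\Mor_0(Y)$ has image $[\mathrm{pt}]$ in $\Mor_0(\bar Y)$.

For degree reasons, the generalized degree formula shows that $\Mor_0(Y)$ is spanned over $\mathbb{F}_2$ by $v^{-1}[Y]$ and the classes of closed points. Every closed point has even degree by Springer's theorem, so its class becomes zero on $\bar Y$. Hence $[\mathrm{pt}]$ is equal to $0$ or to $v^{-1}[\bar Y]$. The first is impossible because $[\mathrm{pt}]$ pushes forward to $1\in\Lambda$. The second is impossible because $[\mathrm{pt}]$ vanishes at the generic point of $\bar Y$ and $v^{-1}[\bar Y]$ does not.
\end{proof}

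\begin{proof}[Proof of the lower bound in Theorem \ref{thm:level}]
Let $b=\lceil\log_m n\rceil$, so that $m^{b-1}$ divides $n/2$. Let $A$ have degree $n$ and exponent dividing $m$. The form $T_A$ has even dimension, so it lies in $I$. Suppose that $T_A\in I^d$ with $1\le d\le b$. By Lemma \ref{lem:cyclic}(1), the class $e_d(T_A)$ vanishes over $k(\SB_{n/2}(A))$, so it is zero by Proposition \ref{prop:inj}. By induction, $T_A\in I^{b+1}$.
\end{proof}

\subsection{The upper bound via residues}\label{sub:upper}

Let $j=\lfloor\log_m n\rfloor$. Choose a factorization
\[
n=r_1\cdots r_j\,c,\qquad 2\le r_i\le m,\qquad 2\le c\le m/2 .
\]
If $n>m^j$, we take all $r_i=m$. If $n=m^j$, we take $r_j=m/2$, $c=2$ and the other $r_i$ equal to $m$. This is where the assumption $m\ge4$ is used. Put
\[
E=\prod_{i=1}^j\ZZ/r_i\ZZ,\qquad C=\ZZ/c\ZZ,\qquad \Gamma=E\times C,
\]
and index a basis of $V$ by $\Gamma$. Let $S\subset G=GL(V)/\mu_m$ be the image of the diagonal torus. Let $H\subset G$ be generated by $S$ and the permutation matrices given by translations of $\Gamma$. If $x_g$ denotes the $g$th diagonal coordinate, then
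\[
S^*=\Big\{\lambda=\sum_{g\in\Gamma}\lambda(g)\,x_g\ :\ m\text{ divides }|\lambda|\Big\},\qquad\text{where }|\lambda|=\sum_{g\in\Gamma}\lambda(g).
\]

For $\tau\in E$, let $M_\tau\subset\End(V)$ be spanned by the matrix units in the positions $(g,g')$ with $g-g'\in\tau+C$. These subspaces are $H$-stable, their direct sum is $\End(V)$, and the trace form pairs $M_\tau$ only with $M_{-\tau}$. For $J\subseteq\{1,\dots,j\}$, let $\tau_J\in E$ have $i$th coordinate $r_i/2$ if $i\in J$ and $0$ otherwise. The $\tau_J$ are the elements of $E$ killed by $2$. Put $\tau_0=\tau_{\{1,\dots,j\}}$ and $M=M_{\tau_0}$, an orthogonal representation of $H$.

\begin{lemma}\label{lem:residue}
If $\nu(n,m)\ge j+4$, then $w_M$ has level at least $4$.
\end{lemma}

\begin{proof}
The group $D=\Hom(E,\Gm)=\prod_i\mu_{r_i}$ maps to $S$ by $\chi\mapsto\operatorname{diag}(\chi(g))_{g\in\Gamma}$, where $\chi$ is extended trivially on $C$. A translation multiplies this matrix by a value of $\chi$, which lies in $\mu_m$. So the image of $D$ is central in $H$, and multiplication is a homomorphism $H\times D\to G$. The group $D$ acts on $M_\tau$ by the character $\chi\mapsto\chi(\tau)$.

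Let $P$ be an $H$-torsor over $k$. Over $k(t_1,\dots,t_j)$, combine $P$ with the $D$-torsor obtained by extracting an $r_i$th root of $t_i$ for each $i$. Let $A$ be the algebra of the induced $G$-torsor. If $2\tau\ne0$, the twist of $M_\tau\oplus M_{-\tau}$ is hyperbolic. On $M_{\tau_J}$ the group $D$ acts through $\{\pm1\}$, and the corresponding square class is $\prod_{i\in J}t_i$. Therefore
\[
T_A=\sum_J\Big\langle\prod_{i\in J}t_i\Big\rangle\,(M_{\tau_J})_P\quad\text{in }W(k(t_1,\dots,t_j)).
\]
The second residue map of a discrete valuation sends $I^d$ into $I^{d-1}$ \cite[\S19]{EKM}. Applying it at $t_j,\dots,t_1$ in turn sends $T_A$ to $M_P$. So $M_P\in I^4(k)$.
\end{proof}

The next lemma is the point at which the bound on the exponent matters.

\begin{lemma}\label{lem:parity}
There is no virtual representation $U$ of $H$ with $q(M)=2q(U)$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the set of elements of order $2$ in $\Gamma$ that do not lie in $E$. For a virtual representation $U$ of $H$, put
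\[
\theta(U)=\sum_{\sigma\in\Sigma}\ \sum_\lambda\lambda(0)\,\lambda(\sigma),
\]
where $\lambda$ runs over the weights of $U$. Then $2\theta(U)$ is the sum of the coefficients of the monomials $x_0x_\sigma$ in $q(U)$, for $\sigma\in\Sigma$. So $q(M)=2q(U)$ would imply $\theta(M)=2\theta(U)$. We will show that $\theta(M)=-2$ and that $\theta(U)$ is always even.

The weights of $M$ are the $x_g-x_{g'}$ with $g-g'\in\tau_0+C$, each with multiplicity one. Such a weight contributes to $\theta$ only if $\{g,g'\}=\{0,\sigma\}$ for some $\sigma\in\Sigma\cap(\tau_0+C)$. The only such $\sigma$ is $(\tau_0,c/2)$, and the two weights $\pm(x_0-x_\sigma)$ contribute $-1$ each. Thus $\theta(M)=-2$.

The weights of any representation of $H$ form a union of $\Gamma$-orbits. Let $\lambda\in S^*$ have stabilizer $\Delta\subseteq\Gamma$. Its orbit contributes
\[
\sum_{\sigma\in\Sigma}\ \sum_{g\in\Gamma/\Delta}\lambda(g)\,\lambda(g+\sigma)
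\]
to $\theta$. If $\sigma\notin\Delta$, then translation by $\sigma$ is an involution of $\Gamma/\Delta$ without fixed points, and the inner sum is even. If $\sigma\in\Delta$, the inner sum is congruent modulo $2$ to $\sum_{g\in\Gamma/\Delta}\lambda(g)=|\lambda|/|\Delta|$. So the contribution is congruent to
\[
|\Sigma\cap\Delta|\cdot\frac{|\lambda|}{|\Delta|}\pmod 2 .
\]
The set $\Sigma\cap\Delta$ is either empty or the complement of a subgroup of index $2$ in the $2$-torsion subgroup of $\Delta$. If its cardinality is odd, then $\Delta$ has a unique element of order $2$, and that element is not in $E$. In this case $\Delta\cap E=0$, so $|\Delta|$ divides $c$ and hence divides $m/2$. Since $m$ divides $|\lambda|$, the quotient $|\lambda|/|\Delta|$ is even. So every orbit contributes an even number.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:level}]
By Lemma \ref{lem:parity} and Proposition \ref{prop:I4}, the level of $w_M$ is at most $3$. By Lemma \ref{lem:residue}, $\nu(n,m)\le j+3$.
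\end{proof}

\section{Invariants that vanish on abelian subgroups}

We now turn Theorem \ref{thm:level} into statements about cohomological invariants. Throughout this section $d\ge5$ is an integer, and $m\ge4$ and $n$ are powers of $2$ with
\[
m^{d-3}<n<m^{d-2}.
\]
For example, one can take $m=4$ and $n=2^{2d-5}$.

\subsection{Invariants of $GL_n/\mu_m$}

\begin{theorem}\label{thm:GL}
The leading term of the trace form is a nonzero cohomological invariant $a$ of $GL_n/\mu_m$, of degree $d-1$ or $d$. It vanishes on all algebras that are not division algebras, on all tensor products of cyclic algebras, and on all finite abelian subgroups. No nonzero invariant of degree less than $d-1$ has the first of these three properties.
\end{theorem}

\begin{proof}
Here $\lfloor\log_m n\rfloor=d-3$ and $\lceil\log_m n\rceil=d-2$, so $\nu(n,m)\in\{d-1,d\}$ by Theorem \ref{thm:level}. By Lemma \ref{lem:cyclic}, the trace form of any algebra of the three kinds lies in $I^{2d-4}$. Since $d\ge5$ we have $2d-4>d\ge\nu(n,m)$, so $a$ vanishes on these algebras. The last statement follows from Proposition \ref{prop:inj} with $r=n/2$.
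\end{proof}

\begin{remark}
The invariant $a$ is not a polynomial in the divided powers $\gamma_i$ of the class $\frac m2[A]\in H^2(k)$. These span a ring whose only possible nonzero element of degree $2i$ is $\gamma_i$. If $2i\le d$, then $m^i$ divides $n$. So $\gamma_i$ is nonzero on a matrix algebra over a product of $i$ generic symbol algebras of degree $m$, and $a$ is zero there.
\end{remark}

\subsection{Invariants of $SL_n/\mu_m$}

For the simple group we can remove the ambiguity in the degree. The algebra of an $SL_n/\mu_m$-torsor is by definition that of the induced $GL_n/\mu_m$-torsor.

\begin{theorem}\label{thm:SL}
The simple group $SL_n/\mu_m$ has a nonzero cohomological invariant of degree $d$ that vanishes on every finite abelian subgroup, and on every torsor whose algebra is a tensor product of cyclic algebras.
\end{theorem}

For instance, $SL_{32}/\mu_4$ has such an invariant in degree $5$, and $SL_{128}/\mu_4$ has one in degree $6$.

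\begin{proof}
The group $G'=SL(V)/\mu_m$ is the kernel of the determinant on $G=GL(V)/\mu_m$, so every $G$-torsor reduces to $G'$. If the invariant $a$ of Theorem \ref{thm:GL} has degree $d$, its restriction to $G'$ has the required properties. If $a$ has degree $d-1$, it suffices to find a polynomial to which Lemma \ref{lem:raise} applies.

Let $R=\End(V)\oplus\Lambda^mV$, a representation of $G$, and let $N=\binom nm$. Let $x\in\End(V)$ act on $\Lambda^mV$ as a derivation, and put
\[
f(x,w)=w\wedge xw\wedge\dots\wedge x^{N-1}w\ \in\ \Lambda^N(\Lambda^mV)\cong(\det V)^{\otimes s},\qquad s=\binom{n-1}{m-1}.
\]
The integer $s$ is odd because $n$ is a power of $2$. Suppose that $x$ has distinct eigenvalues $x_1,\dots,x_n$. For $J\subseteq\{1,\dots,n\}$ write $x_J=\sum_{i\in J}x_i$, and for $|J|=m$ let $w_J$ be the $J$th coordinate of $w$ in an eigenbasis. The Vandermonde formula gives
\[
f(x,w)=\pm\prod_J w_J\prod_{\{J,J'\}}(x_J-x_{J'}),
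\]
where $J\ne J'$ run over the subsets of size $m$. In particular, $f\ne0$.

Let $Z$ be an irreducible component of $\{f=0\}$. It is $G$-stable because $G$ is connected. We claim that a general point $(x,w)$ of $Z$ determines a proper nonzero subspace of $V$. If $Z$ is the hypersurface on which the discriminant of $x$ vanishes, then $x$ has exactly one repeated eigenvalue, and we take its $2$-dimensional generalized eigenspace. Otherwise $x$ has distinct eigenvalues, and exactly one of the following equations holds:
\begin{enumerate}[(1)]
\item $w_J=0$, for a subset $J$ of size $m$;
\item $x_J=x_{J'}$, for an unordered pair of disjoint nonempty subsets of the same size, at most $m$.
\end{enumerate}
Indeed, these equations define distinct irreducible hypersurfaces in the \'etale cover on which the eigenvalues are ordered. We take the span of the eigenvectors indexed by $J$ in case (1), and by $J\cup J'$ in case (2). Its dimension is at most $2m<n$, which proves the claim.

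The subspace does not depend on the ordering, so we obtain a $G$-equivariant rational map $Z\dashrightarrow\Gr(r,V)$ with $0<r<n$. Let $P$ be a $G$-torsor with algebra $A$. The components of $\{f=0\}_P$ are the twists $Z_P$, and $\SB_r(A)$ has a point over $k(Z_P)$. So $A$ is not a division algebra over this field, and $a(P)$ vanishes there. Lemma \ref{lem:raise} now gives the required invariant of degree $d$.
\end{proof}

\subsection{Reflection groups modulo their centers}

The complex reflection group $G(m,1,n)=\mu_m\wr S_n$ is the group of monomial matrices whose nonzero entries lie in $\mu_m$. For $m=2$ it would be the Weyl group of type $B_n$. Let $\Pi\subset GL_n/\mu_m$ be the quotient of $G(m,1,n)$ by its center $\mu_m$.

\begin{corollary}\label{cor:finite}
The finite group $\Pi$ has a nonzero cohomological invariant of degree $d-1$ or $d$ that vanishes on every abelian subgroup.
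\end{corollary}

\begin{proof}
By Theorem \ref{thm:GL}, it is enough to show that every $GL_n/\mu_m$-torsor reduces to $\Pi$. An algebra of degree $n$ contains an \'etale subalgebra $L$ of degree $n$, so its torsor reduces to a torsor $P$ under $N=(\Gm^n\rtimes S_n)/\mu_m$. The $m$th power map identifies $N/\Pi$ with $\Gm^n$, and it identifies $(N/\Pi)_P$ with a torsor under the torus $R_{L/k}\Gm$. This torsor has a rational point by Hilbert's Theorem 90, so $P$ reduces to $\Pi$.
\end{proof}

\begin{remark}\label{rem:open}
Several questions remain open. We do not know which of the two values in Theorem \ref{thm:GL} is the degree of $a$. We expect it to be $d$, that is, we expect the upper bound in Theorem \ref{thm:level} to be exact when $n$ is not a power of $m$. The first case to decide is whether every algebra of degree $32$ and exponent $4$ has its trace form in $I^5$.

The method also leaves out the two extreme exponents. For $m=2$ there is no integer $c$ as in Section \ref{sub:upper}. For $m=n$, which is the case of $PGL_n$, the leading term of the trace form is just $\frac n2[A]$. It would be interesting to know whether the groups in these two families have invariants of large degree that vanish on all finite abelian subgroups.
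\end{remark}

\end{document}
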